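# On the Locality Needed for a Quantum Advantage in Learning Discrete Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how simple a classical source of data can be while still giving quantum learners an advantage in generative modelling. Sweke, Seifert, Hangleiter and Eisert obtained such an advantage, under the decisional Diffie-Hellman assumption, for distributions generated by deep circuits. Under the same assumption we obtain it for distributions in which each bit is a function of only three random bits. A quantum learner finds the exact generator from one classical sample, while no efficient classical learner reaches total variation distance $1-1/\mathrm{poly}(n)$, whatever circuit it outputs. The number three is optimal: we prove unconditionally that all distributions in which each bit depends on two random bits can be learned exactly by an efficient classical algorithm. We also derive the separation from the hardness of factoring, and from generic assumptions. Finally, assuming only one-way functions secure against quantum algorithms, we show that quantum samples are superpolynomially more useful than classical samples for learning generators.

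## 1 Introduction

Kearns, Mansour, Ron, Rubinfeld, Schapire and Sellie (KMRRSS) [1] extended probably approximately correct (PAC) learning to distributions. In their model, a learner sees samples from an unknown distribution and must return a circuit that generates approximately the same distribution. Sweke, Seifert, Hangleiter and Eisert (SSHE) [2] showed that quantum computers can help with this task even when the source, the samples and the returned circuit are all classical. Under the decisional Diffie-Hellman (DDH) assumption, they gave a class that is efficiently learnable by a quantum algorithm but not by a classical one.

Each sample in their construction is produced by a chain of $n$ modular exponentiations. At the other extreme, KMRRSS gave efficient classical learners for a single layer of parity gates, and for a single layer of OR gates of constant fan-in. In this work we ask where between these extremes the quantum advantage begins. We measure the complexity of a source by its *locality*, the number of random bits on which one output bit may depend. Constant locality corresponds to the circuit class $\mathsf{NC}^0$, whose sampling power has been studied extensively [3, 4].

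Later separations do not answer this question. Pirnay et al. [5] treat density modelling, in which the learner estimates probabilities. Ref. [6] gives an unconditional advantage for shallow circuits, but its targets are generated by quantum circuits and the classical learner must output an $\mathsf{NC}^0$ circuit. Kurkin, Molteni and Dunjko [7] obtain separations either from targets that are classically hard to generate, or for proper learning of quantum-generated classes. We keep the setting of SSHE, with classical targets and unrestricted hypotheses.

Our main result is that, under DDH, **a superpolynomial quantum advantage exists at locality $d$ if and only if $d\ge 3$.** It has two parts:

- At locality three there is a class that a quantum learner learns exactly from one sample, and that no classical learner learns even weakly (Theorem 2).
- At locality two, every distribution on $N$ bits is exactly learnable in classical polynomial time from $O(N)$ samples, which is optimal (Theorem 3).

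We also address two further matters raised by SSHE. Firstly, discrete logarithms play no special role. It suffices to have a shallow pseudorandom function and any problem in $\mathsf{PromiseBQP}$ that is hard for classical circuits in the worst case (Theorem 4). Secondly, SSHE asked whether a quantum learner can need *quantum samples*. Chen [8] recently proved this relative to an oracle. We prove it without an oracle, from one-way functions, and at locality three if shallow pseudorandom functions secure against quantum algorithms exist (Theorem 5).

Our hardness results build on the randomized encodings of Ishai and Kushilevitz [9] and of Applebaum, Ishai and Kushilevitz [10]. Those encodings have algebraic degree three and locality four. The step to locality three uses the fact that, in a learning problem, the input of the encoded function may be public and only its program has to be hidden. This lets us remove one degree by conditional disclosure of secrets [11], in the spirit of partial garbling [12]. Our classical learner uses a different idea. It never reconstructs the target circuit. Instead, its hypothesis identifies and fixes the hidden random bits one at a time while producing each sample.

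Section 2 gives the definitions and states the question. Section 3 proves the separation at locality three, and Section 4 gives the classical learner at locality two. Section 5 treats alternative primitives and quantum samples, and Section 6 lists open problems.

## 2 Quantum and Classical PAC Learning of Local Distributions

A *distribution class* is a sequence $\mathcal C=(\mathcal C_n)$, where $\mathcal C_n$ is a set of distributions on strings of a common length $N=\mathrm{poly}(n)$. The oracle $\mathrm{SAMPLE}(D)$ returns a draw from $D$, and $\mathrm{QSAMPLE}(D)$ returns the state $\sum_z\sqrt{D(z)}\,|z\rangle$. All distances are in total variation, and $\|$ denotes concatenation.

**Definition 1 (Local Generators).** A *generator* for $D$ is a Boolean circuit whose output on a uniformly random *seed* has distribution $D$. It is *$d$-local* if each output bit is a function of a set of at most $d$ seed bits. The list of these sets is its *wiring*. A distribution is $d$-local if it has a $d$-local generator, and a class is $d$-local if all its members are.

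**Definition 2 (PAC Generator Learners [1, 2]).** An *efficient GEN-learner* for $\mathcal C$ receives $n,\epsilon,\delta$ and oracle access to any $D\in\mathcal C_n$. It runs in time $\mathrm{poly}(n,1/\epsilon,1/\delta)$ and, with probability at least $1-\delta$, outputs a generator for a distribution within distance $\epsilon$ of $D$. A *QGEN-learner* may output a quantum circuit instead. The oracle is SAMPLE unless stated otherwise.

Our lower bounds rule out a much weaker kind of learner.

**Definition 3 (Weak Learners).** An algorithm *$\gamma$-learns* $D$ if, with probability at least $\gamma$, it outputs a generator for a distribution within distance $1-\gamma$ of $D$. A *weak learner* for $\mathcal C$ is a $\mathrm{poly}(n)$-time algorithm which, for some inverse polynomial $\gamma$ and all sufficiently large $n$, $\gamma(n)$-learns every $D\in\mathcal C_n$.

We can now state our primary question.

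**Question 1.** For which $d$ is there a $d$-local class that has an efficient quantum GEN-learner but no efficient classical GEN-learner?

Two aspects of the question deserve comment.

**(1) Unrestricted hypotheses.** Only the target is local. The classical learner may output any polynomial-size circuit, so hardness cannot come from a lack of expressive power.

**(2) Wiring.** Locality limits the fan-in of the generator, but a seed bit may influence many outputs. Our hard local classes have one public wiring for each $n$, so only truth tables of size at most eight are unknown. Our classical learner is not given the wiring.

## 3 A Quantum/Classical Separation at Locality Three

We collect the known tools in Section 3.1. In Section 3.2 we show that the graph of any shallow function is a 3-local distribution in disguise, and that learning this distribution allows one to predict a new value of the function. In Section 3.3 we apply this to a function whose key a quantum computer can recover.

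### 3.1 Cryptographic Primitives

**Definition 4 (Shallow Collections).** A collection of keyed functions, with keys, inputs and outputs of length $\mathrm{poly}(n)$, is *shallow* if a polynomial-time algorithm maps each key to a fan-in-two circuit of depth $O(\log n)$ for the corresponding function.

The key may thus undergo arbitrary efficient preprocessing.

Let $P=(p,g)$, where $p=2q+1$ is a random $n$-bit safe prime and $g$ generates the group $\mathrm{QR}_p$ of quadratic residues, which has order $q$. We use the DDH assumption in the form of Ref. [2]: no classical polynomial-time algorithm distinguishes $(P,g^a,g^b,g^{ab})$ from $(P,g^a,g^b,g^c)$ with non-negligible advantage, for uniform $a,b,c\in\mathbb Z_q$.

**Fact 1 (Naor and Reingold [13]).** Let $r=\mathrm{poly}(n)$, let $a_0,\dots,a_r$ be uniform in $\mathbb Z_q$, and define
$$\mathrm{NR}_{P,a}(w)=g^{\,a_0\prod_{i:w_i=1}a_i}\bmod p,\qquad w\in\{0,1\}^r .$$
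Under DDH, no classical polynomial-time algorithm, given $P$ and query access, distinguishes $\mathrm{NR}_{P,a}$ from a uniformly random function into $\mathrm{QR}_p$ with non-negligible advantage.

Let $\mathcal V_s$ be the space of upper triangular $s\times s$ matrices over $\mathbb F_2$, with arbitrary diagonal. Let $\mathcal H_s$ be the set of $s\times s$ matrices over $\mathbb F_2$ with ones on the subdiagonal and zeros below it.

**Fact 2 ([9, 10]).** Given a fan-in-two circuit of depth $O(\log n)$ for $h:\{0,1\}^m\to\{0,1\}$, one can compute in polynomial time matrices $L_0\in\mathcal H_s$ and $L_1,\dots,L_m\in\mathcal V_s$ such that
$$h(x)=\det L(x),\qquad L(x):=L_0+\sum_{i=1}^m x_iL_i .$$
Here $s$ can be any sufficiently large polynomial in $n$.

We call $(L_0,\dots,L_m)$ a *program of size $s$* for $h$. To obtain it, convert the circuit into a branching program with $s+1$ topologically ordered vertices, add the identity to its adjacency matrix, and delete the first column and the last row.

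### 3.2 Classical Hardness from Shallow Unpredictable Functions

The following theorem is the source of all our local distributions. It uses no computational assumption.

**Theorem 1 (Function Graphs as 3-Local Distributions).** For all $m,\ell,s$ there are a length $N=\mathrm{poly}(m,\ell,s)$, a wiring of locality three, and a bijection $\Phi$ of $\{0,1\}^N$ with the following properties.

1. The wiring, $\Phi$ and $\Phi^{-1}$ are computable in time $\mathrm{poly}(m,\ell,s)$.
2. Given programs of size $s$ for the output bits of any $f:\{0,1\}^m\to\{0,1\}^\ell$, one can compute in polynomial time a generator with this wiring for a distribution $D_f$ such that, for $z\leftarrow D_f$, the string $\Phi(z)$ is distributed exactly as
$$x\,\|\,f(x)\,\|\,u,$$
with $x$ and $u$ independent and uniform.

In particular, $D_f$ depends on the programs only through the function they compute. The proof needs a lemma from Ref. [9], whose short proof we include.

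**Lemma 1.** Let $L\in\mathcal H_s$, and let $R,R'$ be independent uniform upper triangular matrices with unit diagonal. Then $RLR'$ is uniform on $\{Y\in\mathcal H_s:\det Y=\det L\}$.

*Proof.* The maps $L\mapsto RLR'$ form a group action that preserves $\mathcal H_s$ and the determinant. A uniform group element sends $L$ to a uniform point of its orbit, so it suffices to show that the determinant fixes the orbit.

For $i=s,s-1,\dots,2$, add column $i-1$ to later columns so as to clear row $i$ to the right of its subdiagonal entry. This does not disturb lower rows. Then use rows $2,\dots,s$ to clear the first $s-1$ entries of row 1. Apart from the subdiagonal, only the entry $(1,s)$ remains, and it equals $\det L$. ∎

*Proof (Theorem 1).* All arithmetic is over $\mathbb F_2$. We first construct a generator of degree two, and then reduce its locality.

**Step 1: degree two.** Consider one output bit $h$ of $f$, with program $(L_0,\dots,L_m)$. The seed consists of $x$, the free entries of $R$ and $R'$, and matrices $T_i,W_i\in\mathcal V_s$ for $1\le i\le m$. Put $Q_i=RL_iR'$, so that $Q_0\in\mathcal H_s$ and $Q_1,\dots,Q_m\in\mathcal V_s$. The generator outputs $x$ and the entries on and above the diagonal of
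$$A_i=T_i+x_iW_i,\qquad B_i=T_i+Q_i+(1+x_i)W_i,\qquad C=Q_0+\sum_{i=1}^mT_i. \tag{1}$$
The $L_i$ are constants, so every output has degree at most two in the seed.

For fixed $(x,R,R')$, the map $(T_i,W_i)\mapsto(A_i,B_i)$ is a bijection of $\mathcal V_s^2$ for either value of $x_i$. Hence the tuple $(A,B)$ is uniform and independent of $(x,R,R')$. Moreover, $A_i=T_i$ when $x_i=0$, and $B_i=T_i+Q_i$ when $x_i=1$. Therefore
$$Y:=C+\sum_{i=1}^m\big[(1+x_i)A_i+x_iB_i\big]=Q_0+\sum_{i=1}^m x_iQ_i=RL(x)R'. \tag{2}$$
By Lemma 1, conditioned on $(x,A,B)$, the matrix $Y$ is uniform among the elements of $\mathcal H_s$ with determinant $h(x)$.

Replacing $C$ by $Y$ is an invertible change of coordinates on the output. So is replacing the entry $Y_{1s}$ by $\det Y$, because the cofactor of that entry is 1 throughout $\mathcal H_s$. Both changes are efficient in both directions, and neither uses the program. After them, the output consists of $x$, the bit $h(x)$, and independent uniform bits.

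We do this for all $\ell$ bits of $f$, with a common $x$ and otherwise independent seeds.

**Step 2: locality three.** We apply the locality reduction of Ref. [10]. Let $\mu_1,\dots,\mu_b$ list all monomials of degree at most two in the seed of Step 1. Replace each output $\sum_j\alpha_j\mu_j$ by the block of $2b$ bits
$$\alpha_j\mu_j+\rho_j,\qquad \rho_j+\tau_{j-1}+\tau_j\qquad(1\le j\le b). \tag{3}$$
Here $\tau_0=\tau_b=0$, and the other $2b-1$ bits $\rho_j,\tau_j$ are new seed bits, private to the block. Each bit in (3) depends on at most three seed bits, and the wiring does not depend on the coefficients $\alpha_j$.

The parity of the block is the output it replaces. For a fixed old seed, the block determines its $2b-1$ new seed bits. It is therefore uniform among the $2^{2b-1}$ strings with the correct parity. Replacing its last bit by its parity is an invertible change of coordinates, which returns the old output together with $2b-1$ independent uniform bits.

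Let $\Phi$ apply the changes of Step 2, then those of Step 1, and finally move $x\|f(x)$ to the front. ∎

We next turn a learner for $D_f$ into a predictor for $f$. This is the reduction of Refs. [1, 2], with an analysis that tolerates error close to one.

Let $\mathcal A$ be a learner with running time at most $t$. Its *forger* has query access to $f$ and proceeds as follows.

1. Query $f$ at independent uniform points $x_1,\dots,x_t$.
2. Run $\mathcal A$ on the samples $\Phi^{-1}(x_i\|f(x_i)\|u_i)$, with uniform $u_i$.
3. Draw one string from the returned generator, apply $\Phi$, and output the first two fields $(x,y)$.

The forger is efficient if $\mathcal A$ is, and it is classical if $\mathcal A$ is a classical GEN-learner.

**Lemma 2 (Weak Learners Forge).** Let $E\subseteq\{0,1\}^m$ be a set that may depend on $x_1,\dots,x_t$ and always has density at most $\beta$. If $\mathcal A$ $\gamma$-learns $D_f$, then its forger satisfies
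$$\Pr[\,y=f(x)\text{ and }x\notin E\,]\ge\gamma(\gamma-\beta).$$

*Proof.* The simulated samples have distribution exactly $D_f$. Condition on a run in which the hypothesis is within distance $1-\gamma$ of $D_f$; such runs have total probability at least $\gamma$. The strings that decode to $(x,f(x))$ with $x\notin E$ have mass at least $1-\beta$ under $D_f$. Under the hypothesis they have mass at least $(1-\beta)-(1-\gamma)=\gamma-\beta$. ∎

### 3.3 Quantum Learnability and Classical Hardness for a 3-Local DDH Based Class

The function used by SSHE is not known to be shallow. We use the Naor-Reingold function instead, and attach to each value a few fixed values that determine the key.

Take $r=n+2$ in Fact 1, and let $e_1,\dots,e_{n+2}$ be the unit vectors. For each $P$ and each $a\in(\mathbb Z_q\setminus\{0\})^{n+3}$, define a function of $x\in\{0,1\}^n$ by
$$f_{P,a}(x)=P\,\|\,\mathrm{NR}_{P,a}(0)\,\|\,\mathrm{NR}_{P,a}(e_1)\,\|\cdots\|\,\mathrm{NR}_{P,a}(e_{n+2})\,\|\,\mathrm{NR}_{P,a}(11\|x), \tag{4}$$
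where each integer is written with $n$ bits.

**Claim 1.** The collection $\{f_{P,a}\}$ is shallow.

By Fact 2 and Theorem 1, the class $\mathcal C_n=\{D_{f_{P,a}}\}$ is then 3-local, with a common wiring.

**Claim 2.** A polynomial-time quantum algorithm recovers $(P,a)$ from any single sample of $D_{f_{P,a}}$.

**Claim 3.** Assume DDH. For every classical polynomial-time learner, every inverse polynomial $\gamma$ and all sufficiently large $n$, the learner fails to $\gamma(n)$-learn some member of $\mathcal C_n$.

The generator can be computed from $(P,a)$, so the three claims give our separation.

**Theorem 2 (Quantum Advantage at Locality Three).** Under the DDH assumption, the 3-local class $\mathcal C$ has no classical weak learner. It has an efficient quantum GEN-learner that uses one classical sample and outputs an exact 3-local generator.

*Proof (Claim 1).* Only the last field of (4) depends on $x$. Its exponent $\sigma$ is a product modulo $q$ of numbers selected by the bits of $x$. Once the powers $g^{2^j}\bmod p$ are precomputed, $g^\sigma$ is a product modulo $p$ of numbers selected by the bits of $\sigma$. This decomposition is from Ref. [13]. Iterated multiplication and division with remainder have circuits of depth $O(\log n)$ that can be constructed in polynomial time [14]. ∎

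*Proof (Claim 2).* Applying $\Phi$ to the sample reveals $P$, $g^{a_0}$, and $g^{a_0a_i}$ for $1\le i\le n+2$. Compute their discrete logarithms [15], and divide by $a_0$ modulo $q$ to obtain each $a_i$. If one uses the exact algorithm of Mosca and Zalka [16], as SSHE do, this succeeds with certainty. ∎

*Proof (Claim 3).* Suppose that a learner with running time $t=\mathrm{poly}(n)$ $\gamma$-learns all of $\mathcal C_n$ for infinitely many $n$. We construct a distinguisher that is given $P$ and an oracle $O:\{0,1\}^{n+2}\to\mathrm{QR}_p$. It runs the forger on the function (4), with $O$ in place of $\mathrm{NR}_{P,a}$, and obtains $(x,y)$. It accepts if $x\notin\{x_1,\dots,x_t\}$ and the last field of $y$ equals $O(11\|x)$.

Let $O=\mathrm{NR}_{P,a}$ with uniform $a$. All the $a_i$ are nonzero except with probability at most $(n+3)/q$. By Lemma 2, the acceptance probability is at least
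$$\gamma\,(\gamma-t2^{-n})-(n+3)/q$$
for infinitely many $n$.

Now let $O$ be a random function. The points $0,e_1,\dots,e_{n+2}$ do not begin with $11$. Hence, if $x\notin\{x_1,\dots,x_t\}$, the point $11\|x$ has not been queried before the final check. The acceptance probability is then at most $1/q$. The gap is non-negligible, which contradicts Fact 1. ∎

## 4 Classical Learnability at Locality Two

We now show that the locality in Theorem 2 cannot be lowered under any assumption. The learners of KMRRSS handle parity gates and monotone OR gates separately. A general 2-local generator also has negations, and it mixes the two kinds of gates. Two conjunctions can then be linked through a long chain of parities, which no marginal on few bits detects.

**Theorem 3 (Exact Learning at Locality Two).** There is a classical algorithm which, given $O(N+\log(1/\delta))$ samples from any 2-local distribution on $N$ bits, runs in time $\mathrm{poly}(N,\log(1/\delta))$ and outputs an exact generator with probability at least $1-\delta$. Any learner for these distributions with $\epsilon<1/4$ and $\delta<2/3$ needs at least $N-1$ classical samples.

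We first treat conjunctions alone.

**Definition 5 (Term Systems).** A *term* is either the constant 0 or a conjunction of at most two literals on distinct variables, the empty conjunction being 1. A *term system* is a list of terms $y_1,\dots,y_K$, evaluated on independent uniform bits. Its *moments* are
$$M(S)=\Pr[\,y_i=1\text{ for all }i\in S\,],\qquad S\subseteq\{1,\dots,K\}.$$
The *low moments* are those with $|S|\le3$. We abbreviate $M(\{i,j\})$ to $M(i,j)$.

**Lemma 3.** Two term systems with the same low moments have the same distribution.

*Proof.* The moments of a random Boolean vector determine its distribution, so it suffices to recover every $M(S)$. A conjunction of terms is unsatisfiable exactly when one term is 0 or two terms contradict each other. The low moments thus tell us whether $M(S)=0$.

Suppose that $M(S)>0$, and let $\Lambda_i$ be the set of literals of $y_i$. For every $S'\subseteq S$ we have
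$$M(S')=2^{-|\bigcup_{i\in S'}\Lambda_i|}.$$
By inclusion-exclusion, the low moments give the size of the intersection of any one, two or three of these sets.

The intersection of any nonempty subfamily equals the intersection of at most three of its members. Indeed, take one member and, for each of its at most two literals that lies outside the intersection, take a member lacking that literal. The size of every intersection is therefore a minimum of known numbers. A second use of inclusion-exclusion gives $|\bigcup_{i\in S}\Lambda_i|$, and hence $M(S)$. ∎

The next lemma makes this efficient. Its proof identifies the edges at a vertex from adjacency information, an idea that goes back to Whitney's theorem on line graphs [17].

**Lemma 4 (Sampling from Low Moments).** A classical algorithm, given the low moments of a term system with $K$ terms, outputs an exact sample from it in time $\mathrm{poly}(K)$, using fair coins.

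*Proof.* Fix a term system with the given moments. The algorithm works in rounds. Each round either fixes one variable of this system or finishes the sample.

**Preparation.** Term $i$ is constant if and only if $M(i)\in\{0,1\}$. Terms $i$ and $j$ are equal if and only if $M(i)=M(j)=M(i,j)$. Set constants and duplicates aside, to be filled in at the end.

For the analysis, regard each remaining term as an edge joining its two variables. A term with one literal is an edge from its variable to a private dummy vertex. Since the terms are distinct, any two vertices are joined by at most four edges.

Write $i\sim j$ if edges $i$ and $j$ share a vertex, including the case $i=j$. Terms on disjoint variables are independent. Terms with a common variable either contradict each other, so that $M(i,j)=0$, or satisfy $M(i,j)\ge2M(i)M(j)$. Thus
$$i\sim j\iff M(i,j)\ne M(i)M(j),$$
and the algorithm knows the graph $\Gamma$ that $\sim$ defines on the terms. By exhaustive search it finds the first of the following cases that applies.

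**Case 1: $\Gamma$ has a clique of 13 terms.** Pairwise intersecting edges either lie in a triangle or have a common vertex. A triangle carries at most 12 edges, so these 13 share a vertex $u$. They have at least four different other endpoints, so no edge avoiding $u$ meets all of them. The set $S_u$ of edges at $u$ is therefore exactly the set of terms related by $\sim$ to all 13.

**Case 2: $\Gamma$ has an induced path $h,f,e,g$.** Since $h\not\sim e$, $h\not\sim g$ and $f\not\sim g$, these edges have the form
$$h=\{c,a\},\qquad f=\{a,u\},\qquad e=\{u,v\},\qquad g=\{v,b\},$$
with five distinct vertices. An edge meeting both $e$ and $f$ either contains $u$ or joins $a$ to $v$. An edge joining $a$ to $v$ meets both $h$ and $g$, whereas an edge containing $u$ cannot. Hence
$$S_u=\{\,i: i\sim e,\ i\sim f,\text{ and not both }i\sim h\text{ and }i\sim g\,\}.$$

**Finding the signs in Cases 1 and 2.** In both cases $u$ has at least two edges, so it is a variable and not a dummy vertex. The set $S_u$ splits into two *sides*: the terms containing $u$ and the terms containing $\neg u$. One side may be empty.

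Terms on opposite sides contradict each other. Terms on the same side contradict each other only if they have the form $\lambda\wedge w$ and $\lambda\wedge\neg w$, where $\lambda$ is their common literal. In particular, each term contradicts at most one term on its own side.

Suppose that there are distinct $i,j\in S_u$ with $M(i,j)>0$. They lie on the same side, and that side is exactly
$$\{\,k\in S_u: M(i,k)>0\text{ or }M(j,k)>0\,\}.$$
Such a pair always exists in Case 1, where some side has at least seven terms.

If there is no such pair, then we are in Case 2, and any two terms on the same side are parallel edges. So $e$ and $f$ lie on opposite sides. The side of $e$ consists of edges $\{u,v\}$ and the side of $f$ consists of edges $\{u,a\}$. The test $i\sim g$ tells them apart.

**Fixing the variable.** The algorithm now knows the two sides. It tosses a coin to choose the side whose literal is true, which gives $u$ a uniform value. Conditioned on this value, the terms form a term system with fewer variables and with moments
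$$M'(S)=\begin{cases}0&\text{if $S$ meets the false side,}\\ 2M(S)&\text{if $S$ meets the true side but not the false side,}\\ M(S)&\text{if $S$ meets neither side.}\end{cases}$$
The algorithm updates the low moments and starts a new round. This happens at most $2K$ times.

**Case 3: $\Gamma$ has neither configuration.** Every vertex has at most 12 edges, so $\Gamma$ has maximum degree at most 22. Shortest paths are induced, so each component of $\Gamma$ has diameter at most two. A component therefore has at most $1+22+22\cdot21=485$ terms.

Different components use disjoint variables and are independent. For each component, a search of constant size finds some term system with the same low moments. By Lemma 3 it has the correct distribution. The algorithm samples these systems independently and stops. ∎

*Proof (Theorem 3).* A function of two bits is either affine over $\mathbb F_2$, with mean in $\{0,\frac12,1\}$, or a conjunction of two literals, with mean $\frac14$, or the complement of such a conjunction. The learner finds all means exactly by rounding their empirical values. It complements the coordinates of mean $\frac34$, and undoes this in its final output. We may thus write a sample as $(z,y)$, where $z$ lists the affine coordinates and $y_1,\dots,y_K$ are conjunctions.

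Condition on a possible value of $z$. Each nonconstant coordinate of $z$ either fixes a seed bit or fixes the sum of two seed bits. On the solution set, every seed bit is therefore a constant or a literal of a free variable, and the free variables are independent and uniform. Substituting these into the conjunctions shows that $y$, conditioned on $z$, is a term system.

We compute its low moments $M_z$. For $|S|\le3$, let $\mathcal E_S$ be the event that $y_i=1$ for all $i\in S$. This event is either empty or a subcube of seeds of codimension at most six, so its probability satisfies
$$p_S\in\{0,2^{-6},2^{-5},\dots,1\}.$$
If $p_S>0$, then conditioned on $\mathcal E_S$ the vector $z$ is uniform on an affine subspace $Z_S$, namely the image of that subcube. Bayes' rule gives
$$M_z(S)=\begin{cases}p_S\,|Z_\emptyset|/|Z_S|&\text{if }p_S>0\text{ and }z\in Z_S,\\ 0&\text{otherwise.}\end{cases} \tag{5}$$

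Take $t$ samples. By Hoeffding's inequality, $t=O(\log(N/\delta))$ suffices to find all means and all $p_S$ by rounding, except with probability $\delta/2$. Estimate $Z_S$ by the affine hull of the values of $z$ in those samples that satisfy $\mathcal E_S$.

The space $Z_S$ has at most $2^{N+1}$ maximal proper affine subspaces, where we count the empty set if $Z_S$ is a point. For each of them, a sample satisfies $\mathcal E_S$ and falls outside it with probability at least $2^{-7}$. Hence all the hulls are correct except with probability
$$(N+1)^3\,2^{N+1}\,(1-2^{-7})^t,$$
which is at most $\delta/2$ for some $t=O(N+\log(1/\delta))$.

The learner outputs a circuit that draws $z$ uniformly from $Z_\emptyset$, evaluates (5) by linear algebra, and draws $y$ by Lemma 4. This circuit can be built in polynomial time. It is exact whenever the learned data are correct.

For the lower bound, let $\xi\in\mathbb F_2^N$ be nonzero. The uniform distribution on $\{z:\xi\cdot z=0\}$ is 2-local: on the support of $\xi$, output the sums of consecutive seed bits around a cycle, and elsewhere output fresh bits. Any two of these distributions are at distance $1/2$, so a hypothesis is within distance $\epsilon<1/4$ of at most one.

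Choose $\xi$ uniformly. After $t\le N-2$ samples, it is uniform among the nonzero vectors orthogonal to all of them. There are at least three such vectors, so the learner succeeds with probability at most $1/3$. ∎

Together, Theorems 2 and 3 answer Question 1.

**Corollary 3.1 (The Locality Threshold).** Under DDH, there is a $d$-local class with an efficient quantum GEN-learner and no efficient classical GEN-learner if and only if $d\ge3$.

## 5 On Separations from Alternative Primitives

Theorem 1 and Lemma 2 involve no number theory, so they can be combined with other primitives.

**Definition 6 (Pseudorandom Functions).** Let $F_k:\{0,1\}^{2n}\to\{0,1\}^n$ be efficiently computable, with a uniform key $k\in\{0,1\}^{\kappa}$ and $\kappa=\mathrm{poly}(n)$. It is a *pseudorandom function* (PRF) against a class of adversaries if none of them, using classical queries, distinguishes it from a random function with non-negligible advantage. It is *non-uniformly secure* if this holds for classical polynomial-size circuits. It is *standard-secure* [18] if this holds for polynomial-time quantum algorithms.

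### 5.1 A Separation from Worst-Case Quantum Advantage

The idea is to let the key be a list of answers to instances of a hard problem, and to include the instances in every sample. Ref. [7] also has a class whose label a quantum learner recovers from one sample, in the proper setting. Our proof combines Yao's hybrid argument [19] with the minimax theorem. It is related to the result of Amir, Beigel and Gasarch [20] that narrowing down the answers to many instances of a problem yields small circuits for it.

**Theorem 4 (Generic Advantage at Locality Three).** Assume that there is a shallow non-uniformly secure PRF, and that some problem in $\mathsf{PromiseBQP}$ has no polynomial-size classical circuits. Then there is a 3-local class with no classical weak learner, for which an efficient quantum learner outputs an exact generator from one sample with probability at least $1-\delta$.

Both hypotheses hold if factoring random Blum integers is hard for polynomial-size circuits. The first follows from the factoring-based PRF of Naor and Reingold [13], which is in $\mathsf{TC}^0$ after preprocessing of the key. The second follows from Shor's algorithm [15].

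*Proof.* Let $\Pi_n\subseteq\{0,1\}^n$ be the set of instances satisfying the promise, and let $\chi(u)$ be the answer to $u\in\Pi_n$. For $c=(u_1,\dots,u_\kappa)\in\Pi_n^\kappa$, put
$$k(c)=(\chi(u_1),\dots,\chi(u_\kappa)),\qquad f_c(x)=c\,\|\,F_{k(c)}(x).$$
The class is $\{D_{f_c}\}$. The quantum learner reads $c$ from one sample, solves each instance with error at most $\delta/\kappa$, and builds the generator.

Suppose that there is a classical weak learner with parameter $\gamma$. Let $\mathcal T(c,k)$ run its forger on the function $x\mapsto c\|F_k(x)$, and accept if the forger outputs a correct value at a point it did not query. For large $n$ and every $c\in\Pi_n^\kappa$, we have
$$\Pr[\mathcal T(c,k(c))=1]\ge\gamma^2/2,\qquad \Pr_{k\text{ uniform}}[\mathcal T(c,k)=1]\le\gamma^2/4. \tag{6}$$
The first bound is Lemma 2. The second follows from the security of $F$, with the worst $c$ given as advice, since a new value of a random function is guessed with probability $2^{-n}$.

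Let $\mu$ be any distribution on $\Pi_n$, and draw the $u_j$ independently from $\mu$. Pass from the uniform key to $k(c)$ one bit at a time. By (6), some step $i$ increases the acceptance probability by at least $\eta=\gamma^2/(4\kappa)$. By averaging, we can fix the other instances, the other key bits and the coins of $\mathcal T$ so that this gap is preserved. This gives a circuit $\mathcal T'$ with
$$\Pr_{u\leftarrow\mu}[\mathcal T'(u,\chi(u))=1]-\Pr_{u\leftarrow\mu,\ b\leftarrow\{0,1\}}[\mathcal T'(u,b)=1]\ge\eta .$$
Choose a uniform bit $b$, and guess $b$ if $\mathcal T'(u,b)=1$ and $1-b$ otherwise. The guess equals $\chi(u)$ with probability at least $\frac12+\eta$. Fixing the better value of $b$ gives a deterministic circuit, whose size is bounded by a polynomial independent of $\mu$.

By the minimax theorem, some distribution over circuits of this size is correct with probability at least $\frac12+\eta$ on each $u\in\Pi_n$. By Hoeffding's inequality and a union bound, the majority of some $O(n/\eta^2)$ of them is correct on all of $\Pi_n$. The problem thus has polynomial-size circuits, a contradiction. ∎

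### 5.2 A Separation between Quantum and Classical Samples

Servedio and Gortler [21] and Zhandry [18] used hidden periods in pseudorandom functions to separate quantum from classical queries, and Chen's oracle separation [8] also uses a hidden period. Without an oracle there is a difficulty. A generator needs the PRF key itself, and hiding the key in the period of its own function makes the security argument circular.

We avoid this with a chain of keys, each hidden by the next, on parts of the domain whose weights decrease geometrically. The last key is never hidden anywhere, but it affects only an exponentially small part of the distribution.

**Theorem 5 (Advantage from Quantum Samples).** Assume that there is a one-way function secure against polynomial-time quantum algorithms. Then there is an efficiently classically generated class which

1. has an efficient quantum GEN-learner with the QSAMPLE oracle;
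2. has no quantum weak learner with the SAMPLE oracle, even if quantum generators are allowed as output.

If there is a shallow standard-secure PRF, the class can be taken to be 3-local.

The ring-LWE construction of Banerjee, Peikert and Rosen [22] is a candidate for such a PRF. By Theorem 3, locality three is again optimal.

*Proof.* The one-way function gives a standard-secure PRF $F$ [18, 23, 24]. By padding the key, assume that $\kappa$ is a power of two. For large $n$, we can encode a triple $(i,b,w)\in[\kappa]\times\{0,1\}\times\{0,1\}^n$ as an input to $F$.

**Construction.** Call a key $k$ *good* if, for every $i$,
$$\Pr_w[F_k(i,0,w)=F_k(i,1,w)]\le1/2 .$$
Consider the test that compares these two values at a random $(i,w)$. It finds equality with probability at least $\Pr[k\text{ is not good}]/(2\kappa)$ for $F_k$, and with probability $2^{-n}$ for a random function. Hence all but a negligible fraction of keys are good.

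Inputs have the form $x=(v,i,b,w)$ with $v\in\{0,1\}^{n-1}$. The *level* $j$ of $x$ is the position of the first 1 in $v$, or $n$ if $v=0$. For uniform $x$, level $j$ has probability at least $2^{-j}$, and the level exceeds $J$ with probability $2^{-J}$ for every $J<n$.

For good keys $k_1,\dots,k_n$, and with $k_0=0^\kappa$, define
$$f(v,i,b,w)=F_{k_j}\big(i,\ b\cdot k_{j-1}[i],\ w\big), \tag{7}$$
where $j$ is the level and $k[i]$ is the $i$th bit of $k$. The class consists of the distributions of $x\|f(x)$ for uniform $x$.

If $F$ is shallow then so is $f$, since finding the level, looking up a key bit and selecting among $n$ circuits all take logarithmic depth. In that case we use the 3-local distributions $D_f$ instead. Since $\Phi$ and $\Phi^{-1}$ are efficient, the unitary $|z\rangle\mapsto|\Phi(z)\rangle$ is efficient. It maps a quantum sample of $D_f$ to a quantum sample of $x\|f(x)$, tensored with a uniform superposition. Lemma 2 holds for the plain distribution $x\|f(x)$ by the same proof. The arguments below therefore cover both classes.

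**Learning from quantum samples.** Measure the qubit $b$ in the Hadamard basis and all other qubits in the computational basis. Given $(v,i,w)$, the outcome "$-$" has probability 0 if $f(v,i,0,w)=f(v,i,1,w)$, and probability $1/2$ otherwise. So the combination of level $j$, index $i$ and outcome "$-$" never occurs if $k_{j-1}[i]=0$. If $k_{j-1}[i]=1$, it occurs with probability at least $2^{-j}/(4\kappa)$, because $k_j$ is good.

Let $J=\lceil\log_2(1/\epsilon)\rceil$, and suppose first that $J<n$. Then $\lceil 2^{J+3}\kappa\ln(n\kappa/\delta)\rceil$ samples reveal $k_1,\dots,k_J$ except with probability $\delta$. The learner sets the remaining keys to zero and outputs the resulting generator. Its function agrees with $f$ on all levels up to $J$, so its error is at most $2^{-J}\le\epsilon$.

If $J\ge n$, the domain has size $4^n\kappa\le4\kappa/\epsilon^2$. The learner then collects the whole table of $f$ from measured samples, in time $\mathrm{poly}(n,1/\epsilon,\log(1/\delta))$.

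**Hardness from classical samples.** Suppose that a quantum weak learner with parameter $\gamma$ runs in time $t$. Choose $k_1,\dots,k_n$ uniformly, run the forger, and check its answer with one more query to $f$. Declare success if

- the answer is correct,
- the $t+1$ queries have pairwise distinct fields $w$, and
- none of the queries has level $n$.

Except with negligible probability, all keys are good and the first $t$ queries meet the last two conditions. Apply Lemma 2, with $E$ the set of inputs that have level $n$ or repeat an earlier $w$. This set has density at most $(t+2)2^{-n}$. The success probability is therefore at least $\gamma^2$ minus a negligible amount.

For $1\le r\le n$, let $H_r$ be the same experiment, except that each query of level at least $r$, including the final check, is answered by a fresh uniform string. Then $H_n$ has the same success probability as the real experiment, while $H_1$ succeeds with probability at most $2^{-n}$.

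In $H_{r+1}$, the key $k_r$ is used only as the PRF key at level $r$. Its other use in (7) was at level $r+1$, which has been replaced. A distinguisher can therefore choose $k_1,\dots,k_{r-1}$ itself and answer level $r$ by classical queries to its oracle. With the oracle $F_{k_r}$ it simulates $H_{r+1}$. With a random function it succeeds with the same probability as $H_r$, because success requires distinct fields $w$ and hence distinct queries.

Choosing $r$ uniformly from $\{1,\dots,n-1\}$ gives a distinguisher with advantage at least $\gamma^2/n$ minus a negligible amount. This contradicts the security of $F$. ∎

## 6 Discussion and Conclusion

Under the assumption used by SSHE, the quantum advantage in generative modelling already appears for one layer of gates of fan-in three, and it persists at error close to one. For fan-in two there is unconditionally no superpolynomial advantage. Under the corresponding assumptions, the same threshold holds for advantages based on factoring, on worst-case quantum computation, and on quantum samples. Several questions remain open.

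1. Our generators have seed bits of large fan-out. Does the separation survive when the fan-out is also bounded, or when the generator is geometrically local?
2. Our classical learner outputs a generator that need not be 2-local, and we have not optimized its running time, which is a polynomial of high degree. Is there a fast learner that always outputs a 2-local generator?
3. Our generic results at locality three use shallow pseudorandom functions. Do arbitrary one-way functions suffice?
4. The learner of Theorem 2 computes discrete logarithms, so it is unlikely to run without fault tolerance. Can the quantum learner be made as shallow as the distributions it learns?
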